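\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\dive}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\loc}{\mathrm{loc}}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{pr}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[Inverse source problems without convexity]{The Bukhgeim--Klibanov uniqueness theorem without convexity conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Inverse Source Problems, Single Measurement, Unique Continuation, Carleman Estimates, Gevrey Classes.}

\subjclass[2020]{35R30; Secondary 35B60, 35L10, 35K10, 35Q41}

\begin{abstract}
We consider the determination of $f$ in $\partial_t^2u+a(x)\partial_tu-Lu=R(x,t)f(x)$, with zero initial data, from the values of $u$ on $\omega\times(0,T)$, where $\omega$ is an arbitrary open set. We prove that if $R$ is analytic in $t$ at $t=0$ and $R(x,0)\neq0$, then $f$ is determined at all points whose travel time from $\omega$ is less than $T$. No convexity condition is required. For the heat and Schr\"odinger equations, Gevrey regularity of index $2$ suffices. Counterexamples in a disc show that neither Gevrey index can be increased.
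\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

This paper concerns the inverse source problem for
\begin{equation}\label{wave}
\begin{cases}
\partial_t^2u+a(x)\partial_tu-Lu=R(x,t)f(x)&\hbox{in }\Omega\times(0,T),\\
u(\cdot,0)=\partial_tu(\cdot,0)=0&\hbox{in }\Omega,
\end{cases}
\end{equation}
and for its heat and Schr\"odinger counterparts
\begin{equation}\label{first}
\begin{cases}
\kappa\,\partial_tu-Lu=R(x,t)f(x)&\hbox{in }\Omega\times(0,T),\qquad\kappa\in\{1,i,-i\},\\
u(\cdot,0)=0&\hbox{in }\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\mathbb R^n$ is a connected open set,
\begin{equation}\label{L}
Lu=\dive_x(A(x)\nabla_xu)+b(x)\cdot\nabla_xu+c(x)u
\end{equation}
is elliptic, $R$ is known and $R(x,0)\ne0$. Given a nonempty open set $\omega\subset\Omega$, the uniqueness question is whether
\begin{equation}\label{property}
u=0\ \hbox{ in }\omega\times(0,T)\quad\Longrightarrow\quad f=0.
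\end{equation}
In the case \eqref{wave}, the conclusion can be expected only at points from which a signal reaches $\omega$ before time $T$. The recovery of a coefficient from a single measurement leads to the same question, with $R$ a solution of the reference equation.

In 1981 Bukhgeim and Klibanov \cite{BK} showed how to prove \eqref{property} by Carleman estimates; see also \cite{Kl}, \cite{IY2}, \cite{SU} and the books \cite{BY2}, \cite{Is}. Their method needs very little regularity of $R$. It does need a strong geometric hypothesis: the region where $f$ is sought must be swept out, starting from $\omega$, by strictly convex hypersurfaces. This already fails for the Laplacian when $\omega$ is a small ball. A similar hypothesis is used for the Schr\"odinger equation \cite{BP}. For the heat equation none is needed if $u$ is prescribed at an intermediate time \cite{IY1}, but that argument does not apply at the initial time.

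For the homogeneous wave equation, convexity was removed from the unique continuation theorem by Robbiano \cite{Ro} and, with the optimal time, by Tataru \cite{Ta}. Whether it can also be removed from the Bukhgeim--Klibanov theorem has, to our knowledge, been answered only in special situations. If $R$ does not depend on $x$, Duhamel's principle reduces \eqref{property} to unique continuation. In \cite{BY1} and \cite{BC} the observation is arbitrary, but the unknown is assumed to be known near the whole boundary. The closest result we know is due to Imanuvilov and Yamamoto \cite{IY3}. They recover a potential in the heat equation from an arbitrary part of the boundary, provided that the Fourier coefficients of the initial value decay fast enough, by reduction to an elliptic inverse problem.

Here we answer the question, throughout the Gevrey scale, for all three equations. If $R$ is analytic in $t$ at $t=0$, then \eqref{property} holds for \eqref{wave} in the largest set allowed by the finite speed of propagation (Theorem \ref{T1}). If $R$ is of Gevrey class $2$ in $t$ near $t=0$, then \eqref{property} holds for \eqref{first} in all of $\Omega$ (Theorem \ref{T2}). These results are local and use no boundary condition. For every larger Gevrey index, \eqref{property} is false, even if $L=\Delta$, $\Omega$ is a disc, $T=\infty$ and $|R-1|\le1/2$ (Theorem \ref{T3}). The same alternative holds for the recovery of a potential when the forcing term is known (Corollary \ref{coeff}).

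The main step is Proposition \ref{Crucial}, which rests on an idea of Vessella \cite{Ve}. He integrates a solution of the homogeneous wave equation against the polynomial $(1-(t+iy)^2)^k$, and obtains a solution of an elliptic equation in $(x,y)$ whose right-hand side is $\mathcal O((C|y|)^k)$. We use the modulated kernel
\[
\varphi_k(z)=(1-z^2/h^2)^ke^{-i\sigma z},\qquad z=t+iy,
\]
with $h|\sigma|$ comparable to $Nk$ and $N$ large. For $|y|\le h/N$ it has two properties:

\smallskip
a) its values at $t=\pm h$ are $\mathcal O((C/N)^k)$;

\smallskip
b) its integral against a function analytic in $t$ is also $\mathcal O((C/N)^k)$.
\smallskip

\noindent
By b), the transform hardly sees the unknown source. An elliptic estimate then shows that, for positive times, $u$ is analytic in $t$ slightly beyond the set where it vanishes. We continue this analytic function to a solution $w$ defined across $t=0$. The difference $u-w$ is a free wave, and Tataru's theorem confines it to a wedge whose edge lies on $t=0$. On such a wedge we can use a Carleman weight that is \emph{convex} in $t$, and this replaces the missing convexity in $x$. The counterexamples are obtained by gluing infinitely many Bessel modes, in the tradition of the examples of non-uniqueness for the Cauchy problem in \cite{Ku}, \cite{AB}, \cite{Ho2}.

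One case is left open. In the coefficient problem with no forcing term, $R$ is itself a solution of a homogeneous equation. Corollary \ref{coeff} applies if this solution is regular enough in $t$, but we do not know whether uniqueness holds for all smooth positive initial values.

Section \ref{MainRe} contains the statements and the known results that we use. The three theorems are proved in Sections \ref{S1}, \ref{S2} and \ref{S3}.

\section{The main results}\label{MainRe}

\subsection{Notation and definitions}

We write $B_r$ and $\widetilde B_r$ for the open balls of radius $r$ centred at $0$ in $\mathbb R^n$ and $\mathbb R^{n+1}$. The matrix $A\in C^1(\Omega)$ is real, symmetric and positive definite. The coefficients $a,b,c$ belong to $L^\infty_{\loc}(\Omega)$ and may be complex. We set
\[
P=\partial_t^2+a\partial_t-L,\qquad Q=\partial_y^2-ia\partial_y+L.
\]
For an open set $D\subset\Omega$, $d_D(x,\omega)$ is the infimum of the lengths, in the metric $A^{-1}$, of the piecewise smooth curves in $D$ from $\omega$ to $x$.

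We assume $f\in L^2_{\loc}(\Omega)$ and $Rf\in L^2_{\loc}(\Omega\times[0,T))$. Solutions of \eqref{wave} and \eqref{first} are weak solutions belonging, respectively, to
\begin{gather*}
\mathcal W=C^0([0,T);H^1_{\loc}(\Omega))\cap C^1([0,T);L^2_{\loc}(\Omega)),\\
\mathcal V=C^0([0,T);L^2_{\loc}(\Omega))\cap L^2_{\loc}([0,T);H^1_{\loc}(\Omega)).
\end{gather*}

Let $s\ge1$. We say that $R$ satisfies condition $(G_s)$ if every point of $\Omega$ has a neighborhood $U$ for which there are $t_0,M>0$ such that $R\in C^\infty([0,t_0];L^\infty(U))$ and
\begin{subequations}\label{G}
\begin{gather}
\|\partial_t^jR(\cdot,t)\|_{L^\infty(U)}\le M^{j+1}(j!)^s,\qquad j\ge0,\quad0\le t\le t_0,\\
|R(x,0)|\ge M^{-1}\quad\hbox{for almost every }x\in U.
\end{gather}
\end{subequations}
No smoothness in $x$ is required, and none at later times.

The letters $C$ and $\delta$ denote positive constants which may change from line to line. They may depend on the solution under consideration, but never on the large parameters $k$, $j$, $\tau$, $\lambda$.

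\subsection{Statements of the main results}

Let $\omega\subset\Omega$ be any nonempty open set.

\begin{theo}\label{T1}
Let $R$ satisfy $(G_1)$ and let $u\in\mathcal W$ solve \eqref{wave}. If $u=0$ in $\omega\times(0,T)$, then
\begin{equation}\label{domain}
f=0\quad\hbox{a.e. in }\{x\in\Omega:\ d_\Omega(x,\omega)<T\},
\end{equation}
and $u(x,t)=0$ for $0<t<T-d_\Omega(x,\omega)$.
\end{theo}

The set in \eqref{domain} is optimal, by the finite speed of propagation.

\begin{theo}\label{T2}
Let $R$ satisfy $(G_2)$ and let $u\in\mathcal V$ solve \eqref{first}. If $u=0$ in $\omega\times(0,T)$, then $f=0$ a.e. in $\Omega$.
\end{theo}

In the next theorem $n=2$. Examples for $n\geq3$ follow by adding variables on which nothing depends.

\begin{theo}\label{T3}
Let $\mathcal P=\partial_t^2-\Delta$ and $s>1$, or let $\mathcal P=\kappa\partial_t-\Delta$ and $s>2$. There exist $\rho>1$, $f\in C^\infty(\mathbb R^2)$ and $u,R\in C^\infty(\mathbb R^2\times[0,\infty))$ such that

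\smallskip
{\rm(i)} $\mathcal Pu=Rf$, and $u$ has zero initial data;

{\rm(ii)} $u(x,t)=0$ for $|x|\le1$ and for $|x|=\rho$, for all $t\ge0$;

{\rm(iii)} $\supp f=\{|x|\ge1\}$;

{\rm(iv)} $|R-1|\le1/2$, and $|D_x^l\partial_t^mR|\le C_lC^m(m!)^s$ for all $l,m\ge0$.
\smallskip

\noindent
For the wave and heat operators all these functions are real.
\end{theo}

\begin{cor}[\textbf{Recovery of a potential}]\label{coeff}
Let $q_1,q_2\in L^\infty_{\loc}(\Omega)$. Let $u_1,u_2\in\mathcal W$ solve $Pu_j-q_ju_j=F$, with the same $F$ and the same initial data, and let $u_1=u_2$ in $\omega\times(0,T)$. If $u_2$ satisfies $(G_1)$, then $q_1=q_2$ a.e. in $\{d_\Omega(\cdot,\omega)<T\}$. If $P$, $\mathcal W$, $(G_1)$ are replaced by $\kappa\partial_t-L$, $\mathcal V$, $(G_2)$, then $q_1=q_2$ a.e. in $\Omega$.

Both statements fail for every larger Gevrey index, even if $F,q_1,q_2$ are smooth, $T=\infty$, and $u_1=u_2$ on $\partial\Omega\times(0,T)$.
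\end{cor}

\begin{proof}
We have $(P-q_1)(u_1-u_2)=(q_1-q_2)u_2$, and likewise for $\kappa\partial_t-L$. So Theorems \ref{T1} and \ref{T2} apply. For the last assertion, take $\Omega=B_\rho$ and $\omega=B_1$ in Theorem \ref{T3}, and set
\[
q_1=0,\qquad q_2=f,\qquad u_1=R-u,\qquad u_2=R,\qquad F=\mathcal PR-fR.\qedhere
\]
\end{proof}

\begin{rem}\rm
The corollary restricts only the reference solution $u_2$. Suppose that $F=0$ and that the initial value has no zeros in $\Omega$. Then $(G_1)$ holds if the coefficients of $P-q_2$ and the initial data are real analytic, by the Cauchy--Kovalevskaya theorem and the finite speed of propagation. For nonsmooth $q_2$, suppose that $a=0$ and that $u_2$ evolves under a self-adjoint realization of $-L-q_2$ with eigenvalues $\lambda_j\to+\infty$. If the Fourier coefficients $c_j$ of the initial data satisfy $\sum_je^{\varepsilon\sqrt{|\lambda_j|}}|c_j|^2<\infty$ for some $\varepsilon>0$, then interior elliptic estimates give $(G_1)$ for the wave equation and $(G_2)$ for the other two.
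\end{rem}

\subsection{Auxiliary results: unique continuation and Carleman estimates}

Part (i) of the following theorem is due to Tataru \cite{Ta}; see \cite{LL} for the passage from the local to the global statement. For part (ii), see \cite{SS} if $\kappa=1$ and \cite{FLL} if $\kappa=\pm i$.

\begin{theo}\label{UC}
Let $D\subset\Omega$ be open, let $I=(t',t'')$, and let $u$ vanish in $\omega\times I$, where $\omega\subset D$ is open and nonempty.

{\rm(i)} If $u\in H^1_{\loc}(D\times I)$ and $Pu=0$, then $u(x,t)=0$ for $t'+d_D(x,\omega)<t<t''-d_D(x,\omega)$.

{\rm(ii)} If $D$ is connected, $u\in L^2_{\loc}(I;H^1_{\loc}(D))$ and $\kappa\partial_tu=Lu$, then $u=0$ in $D\times I$.
\end{theo}

The remaining results are local. Assume $0\in\Omega$, fix $K>0$, and set
\begin{equation}\label{Z}
m(x)=x_n+K|x|^2,\qquad Z=\{m<0\}.
\end{equation}
Thus $Z$ is a ball with $0\in\partial Z$. Define
\begin{equation}\label{weights}
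\psi(x,t)=-m(x)-K|x|^2+K_1t^2,\qquad\phi=e^{\Lambda\psi}-1,\qquad\phi_0(x)=\phi(x,0).
\end{equation}
The function $\phi(x,iy)$ is real, and $\phi(x,iy)\le\phi_0(x)$.

Let $P_0=\partial_t^2-\dive_x(A\nabla_x)$ have principal symbol $p$, and let $Q_0=\partial_y^2+\dive_x(A\nabla_x)$. At the origin $d\psi=-dx_n$ is noncharacteristic, and
\[
H_p^2\psi\ge8K_1\xi_t^2-C|\xi_x|^2,
\]
with $C$ independent of $K_1$. We fix $K_1$ so large that this is positive when $p=0$ and $\xi\ne0$. Then the level surface of $\psi$ is strongly pseudoconvex for $P_0$ at the origin. That of $\psi(x,iy)$ is strongly pseudoconvex for the elliptic operator $Q_0$. H\"ormander's estimates, \cite[Ch.~8]{Ho1} or \cite[\S3.2]{Is}, therefore take the following form.

\begin{theo}\label{Carleman}
There exist $\Lambda,\rho_0,\tau_0,C>0$ such that, for $\tau\ge\tau_0$,
\begin{equation}\label{Carl}
\int\left(\tau^3|v|^2+\tau|\nabla v|^2\right)e^{2\tau\Phi}\le C\int|Sv|^2e^{2\tau\Phi}
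\end{equation}
for every $v\in H^1(\mathbb R^{n+1})$ with $\supp v\subset\widetilde B_{\rho_0}$ and $Sv\in L^2$. Here $(S,\Phi)$ is either $(P_0,\phi(x,t))$ or $(Q_0,\phi(x,iy))$.
\end{theo}

We use two standard consequences. The second is the energy argument of \cite{IY2}.

\begin{lemma}\label{traces}
The following hold for all large $\tau$.

{\rm(i)} If $v\in H^1(\mathbb R^{n+1})$, $\supp v\subset\widetilde B_{\rho_0}$ and $Qv\in L^2$, then
\begin{equation}\label{E}
\tau^2\int|v(x,0)|^2e^{2\tau\phi_0}dx\le C\iint|Qv|^2e^{2\tau\phi(x,iy)}dxdy.
\end{equation}

{\rm(ii)} If $Y\in C^0([0,\infty);H^1)\cap C^1([0,\infty);L^2)$, $\supp Y\subset\widetilde B_{\rho_0}$, $Y(\cdot,0)=0$ and $PY\in L^2$, then
\begin{equation}\label{H}
\int|\partial_tY(x,0)|^2e^{2\tau\phi_0}dx\le C\iint_{t>0}|PY|^2e^{2\tau\phi}dxdt.
\end{equation}
\end{lemma}

\begin{proof}
For (i), absorb the lower order terms in \eqref{Carl}. Integrating $\partial_y(|v|^2e^{2\tau\Phi})$ over $y>0$ bounds $\int|v(x,0)|^2e^{2\tau\phi_0}$ by $C\iint(\tau|v|^2+\tau^{-1}|\partial_yv|^2)e^{2\tau\Phi}$, and \eqref{E} follows.

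For (ii), the odd extension of $Y$ in $t$ is in $H^1$, and its image under $P_0$ is the odd extension of $P_0Y$. Since $\phi$ is even in $t$, \eqref{Carl} and absorption give
\[
\iint_{t>0}\left(\tau|\nabla_{x,t}Y|^2+|P_0Y|^2\right)e^{2\tau\phi}\le C\iint_{t>0}|PY|^2e^{2\tau\phi}.
\]
Integrating the time derivative of $\int(|\partial_tY|^2+A\nabla_xY\cdot\nabla_x\overline Y)e^{2\tau\phi}dx$ over $t>0$ shows that the left-hand side controls that of \eqref{H}.
\end{proof}

\begin{lemma}\label{Holder}
For $r\in(0,\rho_0)$ and $\vartheta\in(0,1)$ there exist $r'\in(0,r)$ and $C$ with the following property. If $v\in H^1(\widetilde B_r)$ vanishes for $x\in Z$, and
\[
\|Qv\|_{L^2(\widetilde B_r)}\le\varepsilon,\qquad\|v\|_{L^2(\widetilde B_r)}\le H,\qquad0<\varepsilon\le H,
\]
then $\|v(\cdot,0)\|_{L^2(B_{r'})}\le C\varepsilon^\vartheta H^{1-\vartheta}$.
\end{lemma}

\begin{proof}
On $\supp v$ we have $\psi(x,iy)\le-K|x|^2-K_1y^2$. Hence $\phi(x,iy)\le0$ there, and $\phi(x,iy)\le-\delta$ on $\supp v\setminus\widetilde B_{r/2}$. Apply \eqref{E} to $v$ times a cutoff equal to $1$ on $\widetilde B_{r/2}$, and estimate the commutator by Caccioppoli's inequality. For $\tau\ge\tau_1$, say, this gives
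\[
\|e^{\tau\phi_0}v(\cdot,0)\|_{L^2(B_{r/2})}\le C(\varepsilon+e^{-\delta\tau}H).
\]
Choose $r'<r/2$ such that $\phi_0\ge-(1-\vartheta)\delta$ in $B_{r'}$, and take $\tau=\tau_1+\delta^{-1}\log(H/\varepsilon)$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S1}

Until the end of the proof of Proposition \ref{Local}, we work in a ball $U$ centred at $0$ and assume that $u$ solves \eqref{wave} in $U\times(0,t_0)$, that $R$ satisfies $(G_1)$, and that
\begin{equation}\label{vanish}
u=0\quad\hbox{in }(Z\cap U)\times(0,t_0).
\end{equation}
We may shrink $U$ and $t_0$. So we assume that $R$ extends to a bounded holomorphic function of $t$ in $\{|t|<t_0\}$, with values in $L^\infty(U)$, and that $|R(\cdot,0)|\geq M^{-1}$ in $U$. Note that $f=0$ in $Z\cap U$.

By the finite speed of propagation, $u$ agrees near the origin with the solution of a Cauchy problem in $\mathbb R^n$ whose source is $Rf$ restricted to $U$. Differentiating that problem in $t$ and shrinking $U$ and $t_0$ again, we may assume
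\begin{equation}\label{reg}
u,\ \partial_tu\in C^0([0,t_0];H^1(U))\cap C^1([0,t_0];L^2(U)),\qquad\partial_t^2u(\cdot,0)=R(\cdot,0)f.
\end{equation}
We put $t_1=t_0/8$ and $h=t_1/4$. The heart of the matter is the existence of a particular solution which is analytic in $t$ and still vanishes on $Z$.

\begin{pr}\label{Crucial}
There exist $r_1>0$ and a holomorphic map $w:\{|t|<2t_1\}\to H^2(B_{r_1})$ such that $Pw=Rf$ and $w=0$ for $x\in Z$.
\end{pr}

Let $C_1=3e^5$ and $N=e^6C_1^2$. For an integer $k\ge2$ and real $\sigma$, $s$ such that
\begin{equation}\label{range}
Nk\le h|\sigma|\le5Nk,\qquad|s-t_1|\le2h,
\end{equation}
we define
\begin{equation}\label{vk}
v_k(x,y)=\int_{-h}^hu(x,s+t)\varphi_k(t+iy)dt,\qquad\varphi_k(z)=\left(1-\frac{z^2}{h^2}\right)^ke^{-i\sigma z}.
\end{equation}
The constants in the next lemma do not depend on $\sigma$ or $s$.

\begin{lemma}\label{Lemma1}
For $|y|\le h/N$ we have
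\begin{equation}\label{vkbounds}
\|v_k(\cdot,y)\|_{L^2(U)}\le CC_1^k,\qquad\|Qv_k(\cdot,y)\|_{L^2(U)}\le Ck(C_1/N)^k.
\end{equation}
Moreover, there is $r'>0$, independent of $k,\sigma,s$, such that
\begin{equation}\label{vksmall}
\|v_k(\cdot,0)\|_{L^2(B_{r'})}\le Cke^{-3k}.
\end{equation}
\end{lemma}

\begin{proof}
For $|t|,|\eta|\le h$ we have
\begin{equation}\label{poly}
\left|1-\frac{(t+i\eta)^2}{h^2}\right|\le3,\qquad\left|1-\frac{(\pm h+i\eta)^2}{h^2}\right|\le\frac{3|\eta|}h.
\end{equation}
Since $e^{|\sigma y|}\le e^{5k}$, the first bound in \eqref{vkbounds} follows, and also
\begin{equation}\label{ends}
|\varphi_k(\pm h+iy)|+|\varphi_k'(\pm h+iy)|\le Ck(C_1/N)^k.
\end{equation}
Two integrations by parts in $t$, together with $\partial_y[\varphi_k(t+iy)]=i\varphi_k'(t+iy)$, give
\begin{multline}\label{Qvk}
Qv_k=\Big[(\partial_tu+au)(x,s+t)\varphi_k(t+iy)-u(x,s+t)\varphi_k'(t+iy)\Big]_{t=-h}^{t=h}\\
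-f(x)\int_{-h+iy}^{h+iy}R(x,s+z-iy)\varphi_k(z)dz.
\end{multline}
The bracket is estimated by \eqref{ends}.

For the integral, suppose $\sigma>0$; the other case is symmetric. Replace the path by the polygon with vertices $-h+iy$, $-h-ih$, $h-ih$, $h+iy$. The argument of $R$ stays within $5h$ of $t_1$. On the horizontal side,
\[
|\varphi_k|\le3^ke^{-Nk}\le(3/N)^k.
\]
At a point $\pm h+i\eta$ with $\eta\le0$, \eqref{poly} gives
\[
|\varphi_k|\le\left(\frac{3|\eta|}he^{-N|\eta|/h}\right)^k\le(3/N)^k.
\]
If $0\le\eta\le h/N$, then $|\varphi_k|\le(C_1/N)^k$. This proves \eqref{vkbounds}.

Finally, $v_k$ vanishes for $x\in Z$. Apply Lemma \ref{Holder} with a fixed small $r\le h/N$, with $\vartheta=1/2$, $\varepsilon=Ck(C_1/N)^k$ and $H=CkC_1^k$. Since $C_1N^{-1/2}=e^{-3}$, we obtain \eqref{vksmall}.
\end{proof}

\begin{lemma}\label{Lemma2}
There is $\rho\in(0,h/2)$ such that $t\mapsto u(\cdot,t)\in L^2(B_{r'})$ extends from $(t_1-\rho,t_1+\rho)$ to a bounded holomorphic function in $\{|t-t_1|<\rho\}$.
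\end{lemma}

\begin{proof}
Let $g(t)=u(\cdot,t)$ for $0<t<2t_1$ and $g(t)=0$ otherwise. Norms are taken in $L^2(B_{r'})$. Define
\[
\chi_k(t)=\mu_k\int_{t_1-2h}^{t_1+2h}\left(1-\frac{(t-s)^2}{h^2}\right)_+^kds,\qquad\mu_k^{-1}=\int_{-h}^h\left(1-\frac{t^2}{h^2}\right)^kdt\ge\frac hk.
\]
Then $0\le\chi_k\le1$, and $\chi_k=1$ for $|t-t_1|\le h$. Multiplying $v_k(\cdot,0)$ by $\mu_ke^{-i\sigma s}$ and integrating in $s$, we get from \eqref{vksmall}
\begin{equation}\label{shell}
\|\widehat{\chi_kg}(\sigma)\|\le Ce^{-k},\qquad Nk\le h|\sigma|\le5Nk.
\end{equation}

We now use a form of the FBI inversion formula. For $\lambda\ge1$ let
\[
S_\lambda(z)=\frac{\sin\lambda z}{\pi z}e^{-\lambda z^2},\qquad E_\lambda(z)=\partial_\lambda S_\lambda(z)=\frac1\pi(\cos\lambda z-z\sin\lambda z)e^{-\lambda z^2}.
\]
The function $\widehat S_\lambda$ is the convolution of the characteristic function of $[-\lambda,\lambda]$ with a Gaussian density of variance $2\lambda$. Hence $S_\lambda*g\to g$ in $L^2(\mathbb R;L^2(B_{r'}))$ as $\lambda\to\infty$. Since $S_\lambda*g$ is entire, it suffices to prove that
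\begin{equation}\label{goal}
\|E_\lambda*g(z)\|\le Ce^{-\delta\lambda},\qquad|z-t_1|<\rho,
\end{equation}
for large $\lambda$.

Take $k=\lfloor\lambda h/(2N)\rfloor$, so that \eqref{shell} holds for $\lambda/2\le|\sigma|\le2\lambda$. On the support of $(1-\chi_k)g$ we have $|\operatorname{Re}z-t|\ge h/2$, and thus
\[
\|E_\lambda*((1-\chi_k)g)(z)\|\le Ce^{\lambda(\rho+\rho^2-h^2/4)}.
\]
Next, $|\widehat E_\lambda(\sigma)|\le C(1+|\sigma|)e^{-(|\sigma|-\lambda)^2/(4\lambda)}$, and
\[
\|E_\lambda*(\chi_kg)(z)\|\le\int|\widehat E_\lambda(\sigma)|\,\|\widehat{\chi_kg}(\sigma)\|e^{\rho|\sigma|}d\sigma.
\]
The range $\lambda/2\le|\sigma|\le2\lambda$ contributes at most $C\lambda^2e^{2\rho\lambda-k}$. In the remaining range $\|\widehat{\chi_kg}\|\le C$ and $\big||\sigma|-\lambda\big|\ge\lambda/2$, so its contribution is at most $C\lambda e^{-\lambda/32}$ if $\rho\le1/48$. For small $\rho$ we obtain \eqref{goal}.
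\end{proof}

\medskip
\textit{Proof of Proposition \ref{Crucial}.}
The radius $\rho$ may be very small, and we have to enlarge it. We have
\begin{equation}\label{chain}
L\partial_t^ju=\partial_t^{j+2}u+a\partial_t^{j+1}u-f\partial_t^jR.
\end{equation}
Interior elliptic estimates, applied first to mollifications in $t$, show that $u$ is holomorphic in $\{|t-t_1|<\rho\}$ with values in $H^2(B_{r'/2})$. By analytic continuation, \eqref{chain} holds in this disc and $u$ vanishes there for $x\in Z$.

Fix $r<\min\{r',\rho\}/2$ and set $V_j(x,y)=\partial_t^ju(x,t_1-iy)$. Then $QV_j=-f\,\partial_t^jR(x,t_1-iy)$. Cauchy's inequalities give
\[
\|V_j\|_{L^2(\widetilde B_r)}\le Cj!\,(\rho/2)^{-j},\qquad\|QV_j\|_{L^2(\widetilde B_r)}\le Cj!\,(4t_1)^{-j}.
\]
Choose $\vartheta<1$ such that $(4t_1)^\vartheta(\rho/2)^{1-\vartheta}\ge3t_1$. By Lemma \ref{Holder} there is $r_1>0$, independent of $j$, such that
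\[
\|\partial_t^ju(\cdot,t_1)\|_{L^2(B_{2r_1})}\le Cj!\,(3t_1)^{-j}.
\]
By \eqref{chain}, the norm of the same function in $H^2(B_{r_1})$ is at most $C(j+2)!\,(3t_1)^{-j}$. Therefore
\[
w(\cdot,t)=\sum_{j\ge0}\partial_t^ju(\cdot,t_1)\frac{(t-t_1)^j}{j!}
\]
converges in $H^2(B_{r_1})$ for $|t-t_1|<3t_1$, and in particular for $|t|<2t_1$. It vanishes for $x\in Z$. The identity $Pw=Rf$ holds near $t=t_1$, hence in the whole disc. \hfill$\Box$

\begin{pr}\label{Local}
Under the assumption \eqref{vanish}, $f=0$ in a neighborhood of $0$.
\end{pr}

\begin{proof}
The function $u-w$ solves $P(u-w)=0$ in $B_{r_1}\times(0,2t_1)$ and vanishes for $x\in Z$. The Euclidean distance of a point $x\notin Z$ from $Z$ is at most $m(x)$. By Theorem \ref{UC}(i) there are $C_2$ and $r>0$ such that, in $B_r\times[0,t_1)$,
\begin{equation}\label{wedge}
\supp(u-w)\subset\mathcal K:=\{0\le t\le C_2m(x)\}.
\end{equation}
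We take $r<\min\{r_1,t_1,\rho_0/2\}$ so small that $C_2m<\min\{t_1,\rho_0\}/2$ and $K_1C_2^2m\le1$ in $B_r$. Then
\begin{equation}\label{onwedge}
\psi(x,t)\le-K|x|^2\quad\hbox{for }(x,t)\in\mathcal K,\ x\in B_r.
\end{equation}

Let $\Xi\in C_0^\infty(\widetilde B_r)$ equal $1$ on $\widetilde B_{r/2}$, and put $\xi(x)=\Xi(x,0)$. Fix $\delta>0$ such that $\phi\le-\delta$ wherever $\psi\le-\min\{K,K_1\}r^2/4$. We write $\|g\|_\tau=\|e^{\tau\phi_0}g\|_{L^2(B_r)}$.

\medskip
\textbf{Estimate of $w$.}
For $0\le t\le t_1$ and $j=1,2$, the function $V(x,y)=\partial_t^jw(x,t-iy)$ satisfies $|QV|\le C|f(x)|$ and vanishes for $x\in Z$. On the support of $[Q,\Xi]V$ we have $\phi(x,iy)\le-\delta$, and everywhere $\phi(x,iy)\le\phi_0(x)$. Applying \eqref{E} to $\Xi V$, we obtain, uniformly in $t$,
\begin{equation}\label{west}
\|\xi\,\partial_t^jw(\cdot,t)\|_\tau^2\le C\tau^{-2}\left(\|f\|_\tau^2+e^{-2\delta\tau}\right),\qquad j=1,2.
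\end{equation}

\medskip
\textbf{Estimate of $f$.}
Let $\chi(t)=\chi_0(\sqrt\tau\,t)$, where $\chi_0\in C_0^\infty(-1,1)$ equals $1$ near $0$. For $0\le t<t_1$ set
\[
Y=\xi Y_0,\qquad Y_0=\partial_t(u-w)+\chi\,\partial_tw.
\]
By \eqref{wedge}, $Y$ is supported in $\mathcal K\cup\{t\le\tau^{-1/2}\}$. For large $\tau$ its extension by zero is therefore supported in $\widetilde B_{\rho_0}$. Near $t=0$ we have $Y=\xi\partial_tu$, so \eqref{reg} gives
\[
Y(\cdot,0)=0,\qquad\partial_tY(\cdot,0)=\xi R(\cdot,0)f.
\]
Moreover,
\begin{equation}\label{PY}
PY=\xi\left(\chi f\,\partial_tR+(\chi''+a\chi')\partial_tw+2\chi'\partial_t^2w\right)-[L,\xi]Y_0.
\end{equation}

For $t\le\tau^{-1/2}$ we have $\tau\phi\le\tau\phi_0+C$. The first term of \eqref{PY} is supported in this time interval, and $|\chi'|^2+|\chi''|\le C\tau$. By \eqref{west}, its square has integral against $e^{2\tau\phi}$ at most
\[
C\tau^{-1/2}\left(\|f\|_\tau^2+e^{-2\delta\tau}\right).
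\]
The second term of \eqref{PY} is bounded in $L^2$ uniformly in $\tau$. On its support, $|x|\ge r/2$ and $m(x)\ge0$, and either $(x,t)\in\mathcal K$ or $t\le\tau^{-1/2}$. In both cases $\tau\phi\le-\delta\tau+C$, by \eqref{onwedge} and \eqref{weights}. Hence \eqref{H} yields
\[
M^{-2}\|\xi f\|_\tau^2\le C\tau^{-1/2}\|f\|_\tau^2+Ce^{-2\delta\tau}.
\]
Since $f=0$ in $Z\cap B_r$, we also have $\|f\|_\tau^2\le\|\xi f\|_\tau^2+Ce^{-2\delta\tau}$. For large $\tau$ we conclude that $\|f\|_\tau\le Ce^{-\delta\tau}$. Letting $\tau\to\infty$, we get $f=0$ in $B_r\cap\{\phi_0>-\delta\}$, which is a neighborhood of $0$.
\end{proof}

\medskip
\textit{Conclusion of the proof of Theorem \ref{T1}.}
Let $D$ be the largest open subset of $\Omega$ on which $f=0$ a.e. By $(G_1)$, $\omega\subset D$. The extension of $u$ by zero to $t<0$ is an $H^1_{\loc}$ solution of $Pu=0$ in $D\times(-T,T)$. So Theorem \ref{UC}(i) gives
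\begin{equation}\label{inD}
u(x,t)=0\quad\hbox{for }x\in D,\quad0<t<T-d_D(x,\omega).
\end{equation}

We claim that every curve in $\Omega$ which starts in $\omega$ and has length $\ell<T$ stays in $D$. Otherwise, let $x_*$ be its first point outside $D$. Let $x_1$ be an earlier point of the curve, and let $B$ be the largest open ball in $D$ centred at $x_1$. Its radius is at most $|x_1-x_*|$. If $x_1$ is close enough to $x_*$, then $\overline B\subset\Omega$ and $d_D(\cdot,\omega)\le(\ell+T)/2$ in $B$. By \eqref{inD}, $u=0$ in $B\times(0,(T-\ell)/2)$.

By maximality, some point $x_0\in\partial B$ is not in $D$. After a rigid motion, $x_0=0$ and $B$ is the set $Z$ of \eqref{Z}. Proposition \ref{Local} then gives $x_0\in D$, a contradiction.

The claim proves \eqref{domain}. It also shows that $d_D(\cdot,\omega)=d_\Omega(\cdot,\omega)$ on that set, so the last assertion follows from \eqref{inD}. \hfill$\Box$

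\section{Proof of Theorem \ref{T2}}\label{S2}

We reduce the local statement to Proposition \ref{Local} by comparing Laplace transforms. This is a local version of the classical transformation between hyperbolic and parabolic problems; compare \cite{Kl}.

\begin{pr}\label{Local2}
Let $U$ be a ball centred at $0$, let $u$ solve \eqref{first} in $U\times(0,t_0)$, and let $R$ satisfy $(G_2)$. If \eqref{vanish} holds, then $f=0$ in a neighborhood of $0$.
\end{pr}

\begin{proof}
Shrinking $U$ and $t_0$, we assume that \eqref{G} holds with $s=2$, and that $U=B_{3r}$. Let $R_j=\partial_t^jR(\cdot,0)$ and
\[
\widetilde R(x,t)=\sum_{j\ge0}\kappa^jR_j(x)\frac{t^{2j}}{(2j)!}.
\]
Since $(j!)^2\le(2j)!$, this series converges in $L^\infty(U)$ for $|t|<M^{-1/2}$. Thus $\widetilde R$ satisfies $(G_1)$ in $U$. Put $t_2=M^{-1/2}/2$. Extend the coefficients of $L$ from $U$ to $\mathbb R^n$, extend $\widetilde Rf$ by zero, and let $\widetilde u$ solve
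\[
\partial_t^2\widetilde u-L\widetilde u=\widetilde Rf\quad\hbox{in }\mathbb R^n\times(0,t_2)
\]
with zero initial data.

For large $p>0$ let $\lambda=\sqrt{\kappa p}$, so that $\arg\lambda\in\{0,\pm\pi/4\}$. Define
\[
\mathcal Lg=\int_0^{t_0}g(\cdot,t)e^{-pt}dt,\qquad\widetilde{\mathcal L}g=\int_0^{t_2}g(\cdot,t)e^{-\lambda t}dt.
\]
Let $J=\lfloor\varepsilon|\lambda|\rfloor$, with $\varepsilon>0$ small and fixed. We integrate by parts $J$ times in $\mathcal LR$ and $2J$ times in $\widetilde{\mathcal L}\widetilde R$. For $j\le J$ we have $M^j(j!)^2p^{-j}\le(M\varepsilon^2)^j\le e^{-j}$. Similarly, $\|\partial_t^j\widetilde R\|_{L^\infty}|\lambda|^{-j}\le Ce^{-j}$ on $[0,t_2]$ for $j\le2J$. Hence, in $L^\infty(U)$,
\[
\mathcal LR=\sum_{j<J}\frac{R_j}{p^{j+1}}+\mathcal O(e^{-\delta|\lambda|}),\qquad
\widetilde{\mathcal L}\widetilde R=\sum_{j<J}\frac{\kappa^jR_j}{\lambda^{2j+1}}+\mathcal O(e^{-\delta|\lambda|}).
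\]
The first sum is $\kappa/\lambda$ times the second. Transforming the two equations, we find that $W=\mathcal Lu-\kappa\lambda^{-1}\widetilde{\mathcal L}\widetilde u$ satisfies
\begin{equation}\label{W}
\|W\|_{L^2(U)}\le C,\qquad\|(\lambda^2-L)W\|_{L^2(U)}\le Ce^{-\delta|\lambda|}.
\end{equation}

Since $\operatorname{Re}\lambda^2\ge0$, every $z\in H_0^1(U)$ satisfies
\[
\|\nabla z\|^2+|\lambda|^2\|z\|^2\le C\left|\int\left(A\nabla z\cdot\nabla\overline z+\lambda^2|z|^2\right)\right|.
\]
Let $\eta(x)=\min\{r,(2r-|x|)_+\}$, and let $\xi\in C_0^\infty(U)$ be real and equal $1$ on $B_{2r}$. Multiply $(\lambda^2-L)W$ by $\xi^2e^{2\varepsilon'|\lambda|\eta}\overline W$, integrate, and use the last inequality with $z=\xi e^{\varepsilon'|\lambda|\eta}W$. If $\varepsilon'$ is small and $|\lambda|$ is large, the lower order terms and the terms containing $\nabla\eta$ are absorbed. We obtain the Agmon estimate
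\[
\|W\|_{L^2(B_r)}\le C\|(\lambda^2-L)W\|_{L^2(U)}+Ce^{-\varepsilon'r|\lambda|}\|W\|_{L^2(U)}.
\]
Now $\mathcal Lu=0$ in $Z\cap U$. Together with \eqref{W}, this gives
\[
\|\widetilde{\mathcal L}\widetilde u\|_{L^2(Z\cap B_r)}\le Ce^{-\delta|\lambda|}
\]
along the ray $\arg\lambda=\arg\sqrt\kappa$.

If $g$ is a compactly supported scalar function, $g\neq0$, and $t_*=\inf\supp g$, then by the Paley--Wiener theorem the indicator of its Laplace transform on this ray is $-t_*\cos(\arg\lambda)$. Apply this to the scalar products of $\widetilde u$ with elements of $L^2(Z\cap B_r)$. It follows that $\widetilde u=0$ in $(Z\cap B_r)\times(0,\min\{\delta,t_2\})$. Proposition \ref{Local}, applied to $\widetilde u$ and $\widetilde R$, completes the proof.
\end{proof}

\medskip
\textit{Conclusion of the proof of Theorem \ref{T2}.}
We may assume that $\omega$ is connected. Let $D'$ be the largest open subset of $\Omega$ on which $f=0$ a.e., and let $D$ be the component of $D'$ containing $\omega$. By Theorem \ref{UC}(ii), $u=0$ in $D\times(0,T)$. If $D\ne\Omega$, there is a ball $B\subset D$ such that $\overline B\subset\Omega$ and $\partial B$ contains a point $x_0\in\partial D$. Proposition \ref{Local2} gives $x_0\in D'$, hence $x_0\in D$, which is absurd. \hfill$\Box$

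\section{Proof of Theorem \ref{T3}}\label{S3}

We use the coordinates $x=e^\eta(\cos\theta,\sin\theta)$. Put $s_0=s$ for the wave operator and $s_0=s/2$ otherwise. Choose an integer $N$ so large that
\[
\gamma:=1-\frac{3\log2}{2\log N}\ge\frac1{s_0}.
\]
For $j\ge j_0$, where $j_0$ will be large, let
\[
k_j=N^j,\qquad\eta_j=2^{-j},\qquad\ell_j=\frac{\eta_j}{100N^2},\qquad\eta_j^*=\eta_j+2\ell_j,\qquad\nu_j=k_je^{-\eta_j^*}.
\]
Note that $k_j\eta_j^{3/2}=k_j^\gamma$. The constants below do not depend on $j$ or $j_0$.

Let $J_k$ be the Bessel function of order $k$, and let $G_j(\eta)=c_jJ_{k_j}(\nu_je^\eta)$, with $c_j>0$ to be chosen. Then $(\Delta+\nu_j^2)(G_j\sin k_j\theta)=0$. For $\eta\le\eta_j^*$ we have $G_j,G_j'>0$ and
\begin{equation}\label{ode}
G_j''=\beta_j^2G_j,\qquad\beta_j(\eta)=k_j\big(1-e^{2(\eta-\eta_j^*)}\big)^{1/2}.
\end{equation}

\begin{lemma}\label{Bessel}
Let $\alpha_j=G_j'/G_j$. For $0\le\eta_j^*-\eta\le1/2$ and $\ell>0$ we have $\alpha_j(\eta)\le k_j$ and
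\begin{equation}\label{slope}
k_j(\eta_j^*-\eta)^{1/2}\le\alpha_j(\eta)\le k_j\big(2(\eta_j^*-\eta+\ell)\big)^{1/2}+\ell^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\alpha_j'=\beta_j^2-\alpha_j^2$, the function $\beta_j$ decreases, and $\alpha_j\to k_j$ as $\eta\to-\infty$. If $\alpha_j<\beta_j$ at some point, then $\alpha_j$ would decrease as we move to the left of that point, which contradicts the limit. So $\alpha_j\ge\beta_j$, and $\alpha_j$ is nonincreasing. This gives $\alpha_j\le k_j$ and the lower bound.

Let $\bar\beta=\beta_j(\eta-\ell)$. If $\alpha_j(\eta)>\bar\beta$, then on $[\eta-\ell,\eta]$ we have $\alpha_j>\bar\beta$ and $(\alpha_j-\bar\beta)'\le-(\alpha_j-\bar\beta)^2$. Hence $\alpha_j(\eta)\le\bar\beta+\ell^{-1}$, and the upper bound follows.
\end{proof}

\textbf{Gluing the modes.}
We fix the $c_j$ by requiring $G_{j_0}(\eta_{j_0})=1$ and $G_j(\eta_j)=G_{j-1}(\eta_j)$ for $j>j_0$. Take $\ell=\ell_j$ in \eqref{slope}. For $|\eta-\eta_j|\le2\ell_j$ and $j$ large, we obtain
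\[
\alpha_{j-1}-\alpha_j\ge\frac{k_j\sqrt{\eta_j}}N-\frac{k_j\sqrt{\eta_j}}{3N}-\frac1{\ell_j}\ge\frac{k_j\sqrt{\eta_j}}{2N}.
\]
Consequently, for $j>j_0$,
\begin{equation}\label{dominate}
\begin{aligned}
G_j&\le e^{-\delta k_j^\gamma}G_{j-1}&&\hbox{on }I_j^+=[\eta_j+\ell_j,\eta_j+2\ell_j],\\
G_{j-1}&\le e^{-\delta k_j^\gamma}G_j&&\hbox{on }I_j^-=[\eta_j-2\ell_j,\eta_j-\ell_j].
\end{aligned}
\end{equation}
By induction $G_j(\eta_j)\le1$. Integrating the lower bound for $\alpha_{j-1}$ over $[\eta_j^*,\eta_{j-1}]$, we get
\begin{equation}\label{amplitude}
G_j(\eta)\le G_{j-1}(\eta_j^*)\le e^{-\delta k_j^\gamma},\qquad\eta\le\eta_j^*,\quad j>j_0.
\end{equation}
By \eqref{ode} and Lemma \ref{Bessel}, $|G_j^{(l)}|\le C_lk_j^lG_j$ on $[0,\eta_j^*]$.

Choose smooth cutoffs $0\le\chi_j(\eta)\le1$ such that $|\chi_j^{(l)}|\le C_lk_j^l$ and
\[
\chi_j=1\ \hbox{ on }[\eta_{j+1}-\ell_{j+1},\eta_j+\ell_j],\qquad\supp\chi_j\subset(\eta_{j+1}-2\ell_{j+1},\eta_j+2\ell_j).
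\]
For $j=j_0$ we omit the right-hand cutoff, so that $\chi_{j_0}=1$ for all $\eta\ge\eta_{j_0+1}-\ell_{j_0+1}$. Define
\[
g_j=\chi_jG_j\sin k_j\theta,\qquad f=\sum_{j\ge j_0}g_j,\qquad e_j=(\Delta+\nu_j^2)g_j.
\]
By \eqref{amplitude}, $f$ is smooth and vanishes for $|x|\le1$. For every $\eta>0$, except for the isolated zeros of $G_{j_0}$, $f$ is a nonzero trigonometric polynomial in $\theta$. This proves (iii).

\medskip
\textbf{Making the errors divisible by $f$.}
The function $e_j$ is supported in the two annuli $\{\eta\in I_j^+\}$ and $\{\eta\in I_{j+1}^-\}$; for $j=j_0$ only the second occurs. On each of them,
\[
f=\Gamma\sin k_i\theta+g_j,\qquad\Gamma=G_i\le1,
\]
where $i=j-1$ on the first and $i=j+1$ on the second. On these annuli we write $g=\mathcal O^*(\mu)$ if $|D_x^lg|\le C_lk_j^{C_l}\mu$ for every $l\ge0$. By \eqref{dominate},
\[
f=\mathcal O^*(\Gamma),\qquad g_j,\ e_j=\mathcal O^*\big(\Gamma e^{-\delta k_j^\gamma}\big).
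\]
Considering $f$ and $\partial_\theta f$, we see that $|\nabla f|^2+f^2\ge\Gamma^2/C$ there if $j_0$ is large. Therefore
\[
h_j:=\frac{e_j}{2(|\nabla f|^2+f^2)}=\mathcal O^*\big(\Gamma^{-1}e^{-\delta k_j^\gamma}\big)
\]
is smooth when extended by zero. Set $\widetilde g_j=g_j-h_jf^2$. Since $2h_j|\nabla f|^2=e_j-2h_jf^2$, a direct computation gives
\begin{equation}\label{divisible}
(\Delta+\nu_j^2)\widetilde g_j=f\,r_j,
\end{equation}
where
\[
r_j=2h_jf-2h_j\Delta f-4\nabla h_j\cdot\nabla f-f(\Delta+\nu_j^2)h_j.
\]
Both $r_j$ and $h_jf$ are supported in the two annuli, and both are $\mathcal O^*(e^{-\delta k_j^\gamma})$.

\medskip
\textbf{Definition of $u$ and $R$.}
Let $\Theta_j(t)=\cos\nu_jt$ for the wave operator, and $\Theta_j(t)=e^{-\nu_j^2t/\kappa}$ otherwise. In each case $|\Theta_j|\le1$ for $t\ge0$. Define
\[
u=\sum_{j\ge j_0}\frac{1-\Theta_j(t)}{\nu_j^2}\,\widetilde g_j,\qquad
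R=1-\sum_{j\ge j_0}\left(h_jf+\frac{1-\Theta_j(t)}{\nu_j^2}\,r_j\right).
\]
Both series converge locally uniformly with all their derivatives. The function $u$ has zero initial data and vanishes for $|x|\le1$. By \eqref{divisible},
\[
\mathcal Pu=\sum_j\left(\widetilde g_j-\frac{1-\Theta_j}{\nu_j^2}(\Delta+\nu_j^2)\widetilde g_j\right)=Rf,
\]
which is (i). For $\eta\ge\eta_{j_0}$ only the mode $G_{j_0}\sin k_{j_0}\theta$ is present in $u$. So (ii) holds if $\nu_{j_0}\rho$ is a positive zero of $J_{k_{j_0}}$.

Finally, $|R-1|\le1/2$ if $j_0$ is large. For the wave operator $|\Theta_j^{(m)}|\le k_j^m$, and hence
\[
|D_x^l\partial_t^m(R-1)|\le C_l\sum_jk_j^{C_l+m}e^{-\delta k_j^\gamma}\le C_l'\sup_{k\ge1}k^me^{-\delta k^\gamma/2}\le C_l'C^m(m!)^{1/\gamma}.
\]
For the other operators $|\Theta_j^{(m)}|\le k_j^{2m}$, and the exponent $1/\gamma$ becomes $2/\gamma$. By the choice of $N$, this proves (iv). \hfill$\Box$

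\end{document}
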